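\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Gpl}{\Gamma_{pl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[2]{\medskip\noindent\textbf{\underline{Step #1} #2:}}

\title{A Short Proof of Well-posedness\\ for the Westervelt Equation Coupled to a Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
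We give a simpler proof of the theorem of Kaltenbacher and Tuffaha on small solutions of the Westervelt equation coupled to a damped plate, with inhomogeneous mixed boundary conditions. With the Laplacian of the pressure and its boundary fluxes as unknowns, the linear part becomes a symmetric second order equation with constant coefficients. One contraction then gives both local and global existence. The argument applies on Lipschitz domains and allows Dirichlet and absorbing boundaries together. The original statement needs a few corrections, which we make and show to be unavoidable.
\end{abstract}

\section{Introduction}

This paper concerns high intensity sound in a cavity that has a thin elastic wall. The pressure is described by the Westervelt equation \cite{We}, a strongly damped quasilinear wave equation. Small global solutions on smooth domains were constructed by energy methods in \cite{KL} and by maximal regularity in \cite{MW,SW}. Rough domains and mixed boundary conditions are treated in \cite{DR,DRT}. For linear and semilinear waves coupled to plates, see \cite{La,FGR}.

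Kaltenbacher and Tuffaha \cite{KT} coupled the Westervelt equation to a hinged plate, with Dirichlet, Neumann and absorbing conditions on the remaining boundary. Their main result \cite[Theorem 4.4]{KT} asserts local and global well-posedness for small data, an energy estimate, and exponential decay. The proof linearizes with the variable coefficient $\alpha=1-2kp$, and so has to control $\alpha_t$ and $\nabla\alpha$. It uses a Galerkin basis adapted to the coupling, a separate evolution problem to extend the boundary data, a fixed point argument in two topologies, and a barrier argument. The sequel \cite{KT2} studies optimal control for a variant without Dirichlet boundary.

Our proof rests on two observations. First, the pressure is determined, at most up to a constant, by the data and the triple $u=(\Delta p,\partial_\nu p|_{\Gamma_a},w)$, where $w$ is the plate variable. In terms of $u$, the linear system has symmetric mass, diagonal damping and diagonal stiffness. Any Galerkin basis will do, the boundary data need only a stationary lift, and the basic estimate is the usual energy identity (Proposition~\ref{prop:lin}). Second, the whole nonlinearity is $k(p^2)_{tt}$, and it maps the solution space of the \emph{constant coefficient} problem back into the space of source terms, also when $T=\infty$ (Lemma~\ref{lem:prod}). The main result, Theorem~\ref{thm:main}, follows by a contraction in one norm. No result of \cite{KT} is used.

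Several ingredients are borrowed. Our energy identity amounts to the multiplier $(-\Delta p_t,w_t)$ of \cite{KT}. Eliminating the pressure by an elliptic solution operator is the added mass idea of fluid--structure interaction, and symmetric formulations are classical there \cite{MO,BR}. Perturbing the constant coefficient equation, with an elliptic $L^\infty$ bound in place of $H^2$ regularity, is the strategy of \cite{DR,DRT} for the uncoupled equation. That bound is due to Stampacchia \cite{St}, and its relevance to the coupled model was noted in \cite{KT2}. We also use the Gagliardo--Nirenberg inequality \cite{Ni} in the time variable, and Datko's passage from integrability to exponential decay \cite{Da}.

The theorem in \cite{KT} cannot hold exactly as printed, and our statement departs from it as follows. The boundary data must enter the energy estimate, and decay must refer to the energy without the accumulated dissipation. The absorbing datum must be better than $L^2$ in space. If there is no Dirichlet boundary, the mean pressure must be controlled, and global existence needs an absorbing boundary. Exponential decay requires the damping exponent to satisfy $\gamma\le2$. Appendix~\ref{app:nec} shows that the statement fails without each of these changes. In all other respects Theorem~\ref{thm:main} is at least as general as the original (Remark~\ref{rem:compare}).

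Section~\ref{sec:model} describes the model and the data. Section~\ref{sec:lin} treats the linear problem and Section~\ref{sec:nl} the nonlinear one. Section~\ref{sec:out} lists two further questions.

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm over the set on which the functions live, and add a subscript for traces. We abbreviate $L^q(0,T;X)$ by $L^q(X)$, and $y(t)-y(0)$ by $[y]_0^t$. The norm of $L^\infty((0,T)\times\Omega)$ is $\|\cdot\|_\infty$. For $\Gamma\subset\partial\Omega$, $H^{1/2}(\Gamma)$ consists of the restrictions of traces of $H^1(\Omega)$ functions, and $H^{-1/2}(\Gamma)$ is its dual.

Constants $C$ depend only on the geometry, the coefficients, the exponent $r$ fixed below, and $T\in(0,\infty]$. We often use the embeddings $H^1(\Omega)\subset L^6(\Omega)$ and $H^1(\Omega)\to L^4(\partial\Omega)$, and the fact that $H^1(0,T)$ and $W^{1,1}(0,T)$ embed in $L^2\cap L^\infty$, also for $T=\infty$.

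\section{Model}\label{sec:model}

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain. Up to a null set, $\partial\Omega$ is the disjoint union of relatively open sets $\Gpl,\Gamma_a,\Gamma_D,\Gamma_N$, any of which may be empty. Let $A=-\Delta_{pl}$ be the positive definite Dirichlet Laplace--Beltrami operator on $\Gpl$. Its domain $\dom(A)\subset H^1_0(\Gpl)\subset L^4(\Gpl)$, normed by $\|Aw\|$, is the plate space $H^2\cap H^1_0$ of \cite{KT}. For constants $b,c,k,\rho,\delta,\beta,\kappa>0$ and $\gamma\ge0$, the system is
\begin{equation}\label{sys}
\begin{aligned}
&p_{tt}-c^2\Delta p-b\Delta p_t=k(p^2)_{tt} &&\text{in }\Omega,\\
&\rho w_{tt}+\delta A^2w+\beta A^\gamma w_t=\kappa p_{tt}+h,\qquad \partial_\nu p=-\rho w&&\text{on }\Gpl,\\
&p_t+c\,\partial_\nu p=a\ \text{ on }\Gamma_a,\qquad p=g_D\ \text{ on }\Gamma_D,\qquad \partial_\nu p=g_N&&\text{on }\Gamma_N,
\end{aligned}
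\end{equation}
with $(p,p_t,w,w_t)(0)=(p_0,p_1,w_0,w_1)$. Here $w$ is the acceleration of the plate; our $w,h$ are the $\tilde w,\tilde h$ of \cite{KT}. The plate equation holds in the dual of $\dom(A^\sigma)$, where $\sigma=\max\{1,\gamma/2\}$. With $H^1_D=\{\phi\in H^1(\Omega):\phi|_{\Gamma_D}=0\}$, the conditions on $\partial_\nu p$ mean
\begin{equation}\label{bc}
(\nabla p,\nabla\phi)+(\Delta p,\phi)=\tfrac1c(a-p_t,\phi)_{\Gamma_a}+\langle g_N,\phi\rangle-\rho(w,\phi)_{\Gpl}\qquad(\phi\in H^1_D).
\end{equation}

The energy and the dissipation rate are
\begin{align*}
E[p,w]&=\|p_t\|_{H^1}^2+\|\Delta p\|^2+\|w_t\|^2+\|Aw\|^2,\\
J[p,w]&=b\|\Delta p_t\|^2+\|\partial_\nu p_t\|_{\Gamma_a}^2+\beta\|A^{\gamma/2}w_t\|^2 .
\end{align*}
Put $E_1=E[p,w]+E[p_t,w_t]$ and $J_1=J[p,w]+J[p_t,w_t]$. The higher energy of \cite{KT} is
\[
\cE_1(t)=E_1(t)+\int_0^tJ_1\,ds .
\]
A \emph{solution} is a pair satisfying \eqref{sys} such that, on bounded time intervals, $p\in W^{2,\infty}(H^1)$, $w\in W^{2,\infty}(L^2)$, and $\cE_1$ is essentially bounded.

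We call the data \emph{compatible} if the following hold. First, $p_0,p_1\in H^1(\Omega)$, $\Delta p_0,\Delta p_1\in L^2(\Omega)$ and $w_0,w_1\in\dom(A)$. Second, there are $p_2\in H^1(\Omega)$ and $w_2\in L^2(\Gpl)$ with
\begin{equation}\label{compat}
(1-2kp_0)p_2=c^2\Delta p_0+b\Delta p_1+2kp_1^2,\qquad
\rho w_2+\delta A^2w_0+\beta A^\gamma w_1=\kappa p_2+h(0).
\end{equation}
Third, $p_i=\partial_t^ig_D(0)$ on $\Gamma_D$ for $i=0,1,2$, and \eqref{bc} and its time derivative hold at $t=0$. Here and in $E_1(0)$, the initial value of $\partial_t^i(p,w)$ is read as $(p_i,w_i)$.

Fix $r\in(2,4]$. The size of the data is
\begin{align*}
\cG={}&E_1(0)^{1/2}+\|h\|_{W^{1,1}(L^2)}+\|a\|_{L^\infty(L^r)}+\|a_t\|_{H^1(L^2)}\\
&+\|g_D\|_{L^\infty(H^{1/2}\cap L^\infty)}+\|g_{D\,tt}\|_{H^1(H^{1/2})}+\|g_N\|_{L^\infty(L^r)}+\|g_{N\,t}\|_{W^{2,1}(H^{-1/2})}.
\end{align*}
By Taylor's formula, also $\|g_{D\,t}\|_{L^\infty(H^{1/2})}\le C\cG$.

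If $\Gamma_D=\emptyset$, the energy does not control the mean pressure. For this case we introduce the net flux $j$ and its accumulated effect $\Phi$:
\[
j=\int_{\Gamma_a}a+c\langle g_N,1\rangle,\qquad
\Phi(t)=\int_0^t\Big(j(s)-c\rho\int_{\Gpl}e^{-sB}w_0\Big)ds,\qquad B=\tfrac\delta\beta A^{2-\gamma}.
\]
The term with $w_0$ is at most $C\|A^{\gamma-2}w_0\|$, hence at most $C\cG$ if $\gamma\le3$. We set
\[
\Theta=\begin{cases}0&\text{if }\Gamma_D\ne\emptyset,\\ \|p_0\|&\text{if }\Gamma_D=\emptyset,\ T<\infty,\\ \|p_0\|+\sup_t|\Phi(t)|&\text{if }\Gamma_D=\emptyset,\ T=\infty.\end{cases}
\]
Finally, the quantity
\[
\cG_\infty=\|A^{\gamma/2}w_0\|+\|g_{D\,t}\|_{L^2(H^{1/2})}+\|j\|_{L^2(0,\infty)},
\]
with the last term omitted if $\Gamma_D\neq\emptyset$, is needed only to bound $\int_0^\infty E_1$. It may be infinite.

\emph{Throughout Sections~\ref{sec:lin} and~\ref{sec:nl}, we assume $\Gamma_D\cup\Gamma_a\ne\emptyset$ if $T=\infty$.}

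\section{Linear Model}\label{sec:lin}

The \emph{linear problem} is \eqref{sys} with its first line replaced by
\begin{equation}\label{lin}
p_{tt}-c^2\Delta p-b\Delta p_t=f .
\end{equation}
Accordingly, the first relation in \eqref{compat} becomes $p_2=c^2\Delta p_0+b\Delta p_1+f(0)$.

\subsection{Reformulation and an Elliptic Bound}

Let $\cH=L^2(\Omega)\times L^2(\Gamma_a)\times L^2(\Gpl)$, and for $\phi\in H^1(\Omega)$ let
\[
\tau\phi=(-\phi,\ \phi|_{\Gamma_a},\ -\rho\phi|_{\Gpl})\in\cH .
\]
We take $u=(\theta,\eta,w)$ as the unknown, where $\theta=\Delta p$ and $\eta=(a-p_t)/c$. The boundary conditions become
\begin{equation}\label{ell}
p|_{\Gamma_D}=g_D,\qquad(\nabla p,\nabla\phi)=(u,\tau\phi)+\langle g_N,\phi\rangle\quad(\phi\in H^1_D).
\end{equation}
Equation \eqref{lin}, the relation $p_{tt}+c\eta_t=a_t$ and the plate equation are the three components of
\begin{equation}\label{dyn}
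\tau p_{tt}+Mu_{tt}+Du_t+Ku=(-f,\ a_t,\ \tfrac\rho\kappa h),
\end{equation}
where
\[
M=\diag(0,0,\tfrac{\rho^2}\kappa),\qquad D=\diag(b,c,\tfrac{\rho\beta}\kappa A^\gamma),\qquad K=\diag(c^2,0,\tfrac{\rho\delta}\kappa A^2).
\]
Conversely, \eqref{ell}, \eqref{dyn} and $c\eta(0)=a(0)-p_1$ give back the linear problem.

We now solve \eqref{ell} for $p$. To keep track of constants, define $e\in\cH$ by
\[
e=0\ \text{ if }\Gamma_D\neq\emptyset;\qquad\text{otherwise}\quad
e=\begin{cases}(-|\Omega|^{-1},0,0)&\text{if }T<\infty,\\(0,|\Gamma_a|^{-1},0)&\text{if }T=\infty.\end{cases}
\]
Thus $\lambda=(e,\tau p)$ is zero, the mean of $p$ over $\Omega$, or the mean of $p$ over $\Gamma_a$. By Poincar\'e's inequality, $\|\nabla\phi\|$ is equivalent to the $H^1$ norm on $Y=\{\phi\in H^1_D:(e,\tau\phi)=0\}$. So we can define a bounded operator $P:\cH\to Y$ and a lift $p_N\in Y$ by
\[
(\nabla Pz,\nabla\phi)=(z,\tau\phi),\qquad(\nabla p_N,\nabla\phi)=\langle g_N,\phi\rangle\qquad(\phi\in Y).
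\]
Let $p_D$ be the extension of $g_D$ with $\nabla p_D\perp\nabla Y$, and $p_D=0$ if $\Gamma_D=\emptyset$. Put $p_*=p_D+p_N$ and $u_*=-\langle g_N,1\rangle e$. Since $Pe=0$, \eqref{ell} is equivalent to
\begin{equation}\label{rep}
p=Pv+p_*+\lambda(t),\qquad u=v+u_*,\qquad\text{with }(v,\tau1)=0\text{ if }\Gamma_D=\emptyset .
\end{equation}

The test space is
\[
V=\{z=(z_1,z_2,z_3)\in\cH:\ z_3\in\dom(A^\sigma),\ \text{ and }(z,\tau1)=0\text{ if }\Gamma_D=\emptyset\}.
\]
The definition of $P$ gives
\begin{equation}\label{sym}
(\tau\phi,z)=(\nabla\phi,\nabla Pz)\qquad(\phi\in H^1_D,\ z\in V).
\end{equation}
Let $\fd$ and $\fk$ be the symmetric forms of $D$ and $K$, and let
\[
\fm(z,z')=(\nabla Pz,\nabla Pz')+(Mz,z').
\]
We write $\fm[z]=\fm(z,z)$, and likewise for $\fd$ and $\fk$. Note that $\|z\|^2\le C\fd[z]$. The form $\fm$ is bounded on $\cH$ and positive definite on $V$. Indeed, $\fm[z]=0$ gives $z_3=0$ and $(z,\tau\phi)=0$ for all $\phi\in H^1_D$, so that $z_1=0$ and then $z_2=0$.

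Inserting \eqref{rep} in \eqref{dyn} and testing with $z\in V$, we obtain from \eqref{sym}
\begin{equation}\label{weak}
\fm(v_{tt},z)+\fd(v_t,z)+\fk(v,z)=\langle F_1,z\rangle+(F_2,z),
\end{equation}
where
\[
\langle F_1,z\rangle=\tfrac\rho\kappa(h,z_3)-(\nabla p_{N\,tt},\nabla Pz),\qquad
F_2=(-f,a_t,0)-\tau p_{D\,tt}-Du_{*t}-Ku_* .
\]
Measure $F_1$ in the norm dual to $\fm[\cdot]^{1/2}$. Since $Ku_*=0$ when $T=\infty$, we have for every $T$
\begin{equation}\label{F}
\|F_1\|_{W^{1,1}}+\|F_2\|_{H^1(\cH)}\le CQ,\qquad Q:=\cG+\|f\|_{H^1(L^2)} .
\end{equation}

Pointwise bounds come from the following classical lemma, proved in Appendix~\ref{app:st}.

\begin{Lemma}\label{lem:st}
Let $\psi\in L^2(\Omega)$ and $g\in L^r(\partial\Omega)$. If $\varphi\in H^1(\Omega)$ satisfies $(\nabla\varphi,\nabla\phi)=(\psi,\phi)+(g,\phi)_{\partial\Omega}$ for all $\phi\in H^1_D$, then
\[
\|\varphi\|_{L^\infty(\Omega)}\le\|\varphi\|_{L^\infty(\Gamma_D)}+C\big(\|\varphi\|+\|\psi\|+\|g\|_{L^r(\partial\Omega)}\big).
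\]
\end{Lemma}

\subsection{Well-Posedness of the Linear System}

We measure pressures and sources by
\begin{gather*}
|p|_X=\|p_t\|_{L^\infty(H^1)}+\|p_{tt}\|_{L^2(H^1)}+\|p_{ttt}\|_{L^2(L^2)},\qquad\|p\|_X=\|p\|_\infty+|p|_X,\\
\|f\|_\cF=\|f\|_{H^1(L^2)}+\sup_{t<T}\Big\|\int_0^tf\,ds\Big\|.
\end{gather*}

\begin{Proposition}\label{prop:lin}
For compatible data with $Q<\infty$, the linear problem has a solution on $(0,T)$, which is unique on every interval $(0,t)$. Moreover:
\begin{enumerate}
\item[(i)] $\esssup_{t<T}\cE_1(t)^{1/2}+|p|_X\le CQ$;
\item[(ii)] $\|p\|_\infty\le C(\cG+\Theta+\|f\|_\cF)$;
\item[(iii)] $\int_0^\infty E_1\,dt\le C(Q^2+\cG_\infty^2)$ if $T=\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\step{1}{energy estimate}
For $i=0,1$ put
\[
u_i=\big(\Delta p_i,\ \tfrac1c(\partial_t^ia(0)-p_{i+1}),\ w_i\big),\qquad v_i=u_i-\partial_t^iu_*(0).
\]
By compatibility, \eqref{rep} and its time derivative hold at $t=0$. Hence $\fm[v_1]+\fk[v_0]+\fk[v_1]\le C\cG^2$. Also $v_1\in V$: for $\gamma>2$, \eqref{compat} gives $w_1\in\dom(A^{\gamma-1})\subset\dom(A^\sigma)$.

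Take increasing finite-dimensional subspaces $V_n\ni v_1$ with dense union in $V$. Let $v^n(t)\in v_0+V_n$ solve the linear ODE \eqref{weak} for $z\in V_n$, with $v^n(0)=v_0$ and $v^n_t(0)=v_1$. By compatibility, \eqref{dyn} holds at $t=0$ with $p_2,w_2$ in place of $p_{tt},w_{tt}$. Therefore
\[
\fm(v^n_{tt}(0),z)=\big(\tau(p_2-p_{*tt}(0)),z\big)+\tfrac{\rho^2}\kappa(w_2,z_3)\qquad(z\in V_n).
\]
As $p_2-p_{*tt}(0)\in H^1_D$, \eqref{sym} gives $\fm[v^n_{tt}(0)]\le C\cG^2$.

Now test \eqref{weak} with $v^n_t$, and its time derivative with $v^n_{tt}$. For $y=\partial_t^iv^n$, $i=0,1$, this gives
\begin{equation}\label{id}
\tfrac12\tfrac{d}{dt}\big(\fm[y_t]+\fk[y]\big)+\fd[y_t]=\langle\partial_t^iF_1,y_t\rangle+(\partial_t^iF_2,y_t).
\end{equation}
After integration, Young's inequality absorbs the $F_1$ term in $\sup\fm[y_t]$ and the $F_2$ term in $\int\fd[y_t]$. By \eqref{F},
\begin{equation}\label{en}
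\esssup_{t<T}\big(\fm[y_t]+\fk[y]\big)+\int_0^T\fd[y_t]\,dt\le CQ^2 .
\end{equation}

\step{2}{existence and uniqueness}
By \eqref{en}, a subsequence of $v^n-v_0$ converges weakly in $H^2(\cH)\cap H^1(V)$ on bounded intervals. The limit yields a solution $v$ of \eqref{weak} with initial values $v_0,v_1$, and \eqref{en} holds for $y=v$ and $y=v_t$.

Define $p$ and $u$ by \eqref{rep}. If $\Gamma_D\ne\emptyset$, then $\lambda=0$ and \eqref{weak} is \eqref{dyn}. If $\Gamma_D=\emptyset$, then \eqref{weak} says that \eqref{dyn} holds up to a time-dependent multiple of $\tau1$, and we choose $\lambda''$ to cancel it. With $\lambda(0)=(e,\tau p_0)$ and $\lambda'(0)=(e,\tau p_1)$, all initial conditions hold. The regularity of $p$ is checked in Step 3.

The difference of two solutions satisfies \eqref{weak} with zero data and has $u_t\in L^2(V)$ on bounded intervals. So \eqref{id} holds for $y=u$ and gives $u=0$. Then $p=\lambda(t)$, and \eqref{lin} gives $\lambda=0$.

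\step{3}{proof of (i)}
Since $P$ is bounded and $\|z\|^2\le C\fd[z]$, \eqref{en} bounds $Pv_t$ and $Pv_{tt}$ in $L^2(H^1)\cap L^\infty(H^1)$. It also bounds the terms of $\cE_1$ that contain $\theta,\eta,w$, and it bounds $p_{ttt}=c^2\theta_t+b\theta_{tt}+f_t$ in $L^2(L^2)$. The contributions of $p_*$ and $u_*$ are bounded by $C\cG$.

It remains to bound $\lambda'$ in $L^\infty$ and $\lambda''$ in $L^2\cap L^\infty$ when $\Gamma_D=\emptyset$. If $T<\infty$, then $\lambda''$ is the mean of $c^2\theta+b\theta_t+f$, which suffices. If $T=\infty$, take $\phi=1$ in \eqref{bc} to get
\begin{equation}\label{flux}
|\Gamma_a|\lambda'=j-c\int_\Omega\theta-c\rho\int_{\Gpl}w .
\end{equation}
This identity and its derivative give the required bounds.

\step{4}{proof of (ii)}
By \eqref{rep} and (i), $p-\lambda$ is bounded by $CQ$ in $L^\infty(H^1)$. Its Laplacian $\theta$ is bounded in $L^\infty(L^2)$, and its Neumann data $(a-p_t)/c$, $g_N$, $-\rho w$ are bounded in $L^\infty(L^r)$. Lemma~\ref{lem:st} gives $\|p-\lambda\|_\infty\le CQ$. In particular $|\lambda(0)|\le C(\Theta+Q)$. With Step 3, this proves (ii) unless $\Gamma_D=\emptyset$ and $T=\infty$.

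In that case we integrate \eqref{flux} in time. By \eqref{lin}, $c^2\int_0^t\theta=[p_t-b\theta]_0^t-\int_0^tf$, whose $L^2$ norm is at most $C(\cG+\|f\|_\cF)$. The plate equation reads
\begin{equation}\label{plate}
\delta A^2w+\beta A^\gamma w_t=S_t,\qquad S=[\kappa p_t-\rho w_t]_0^t+\int_0^th\,ds,
\end{equation}
and $\|S\|_{L^\infty(L^2)}\le CQ$. Thus $I=\int_0^tw\,ds$ solves $I_t+BI=w_0+\beta^{-1}A^{-\gamma}S$, so
\[
I(t)=\int_0^te^{-sB}w_0\,ds+\frac1\beta\int_0^te^{-sB}A^{-\gamma}S(t-s)\,ds .
\]
The norm of $e^{-sB}A^{-\gamma}$ is the supremum of $\mu^{-\gamma}\exp(-\delta s\mu^{2-\gamma}/\beta)$ over the eigenvalues $\mu$ of $A$. It is bounded, and it decays exponentially if $\gamma\le2$ and like $s^{-\gamma/(\gamma-2)}$ if $\gamma>2$. In both cases it is integrable. Hence
\begin{equation}\label{drift}
\big|\,|\Gamma_a|\,[\lambda]_0^t-\Phi(t)\big|\le C(\cG+\|f\|_\cF),
\end{equation}
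and (ii) follows.

\step{5}{proof of (iii)}
By (i), only $Aw$, $Aw_t$, $\theta$ and $p_t$ remain to be estimated, and $\|S_t\|_{L^2(L^2)}\le CQ$. Multiply \eqref{plate} by $w$ and by $w_{tt}$, working first on finitely many eigenfunctions of $A$:
\begin{align*}
\delta\int_0^t\|Aw\|^2&=\int_0^t(S_t,w)-\tfrac\beta2\big[\|A^{\gamma/2}w\|^2\big]_0^t,\\
\delta\int_0^t\|Aw_t\|^2&=-\int_0^t(S_t,w_{tt})+\big[\delta(Aw,Aw_t)+\tfrac\beta2\|A^{\gamma/2}w_t\|^2\big]_0^t .
\end{align*}
Since (i) bounds $A^{\gamma/2}w_t$ in $H^1(L^2)\subset L^\infty(L^2)$, both left sides are at most $C(Q^2+\cG_\infty^2)$. Next, $c^2\theta=p_{tt}-b\theta_t-f$ is bounded in $L^2(L^2)$. Finally, $p_t=Pv_t+p_{*t}+\lambda'$ is bounded in $L^2(H^1)$, using \eqref{flux} if $\Gamma_D=\emptyset$.
\end{proof}

\section{Local and Global Solutions of the Nonlinear Model}\label{sec:nl}

\begin{Lemma}\label{lem:prod}
On any time interval, with $C$ independent of the interval,
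\[
\|(pq)_{tt}\|_\cF\le C\|p\|_X\|q\|_X,\qquad\|(p^2)_{tt}\|_{H^1(L^2)}\le C\|p\|_X\,|p|_X .
\]
\end{Lemma}

\begin{proof}
We have $\int_0^t(pq)_{tt}=[p_tq+pq_t]_0^t$ and
\[
(pq)_{tt}=p_{tt}q+2p_tq_t+pq_{tt},\qquad(pq)_{ttt}=p_{ttt}q+3p_{tt}q_t+3p_tq_{tt}+pq_{ttt}.
\]
H\"older's inequality and $H^1\subset L^4$ bound every term except $p_tq_t$. For that term, let $N=\|p_t\|^2_{L^4(0,t;L^4)}$ with $t$ finite, and integrate by parts in time:
\[
N^2=\Big[\int_\Omega p\,p_t^3\Big]_0^t-3\int_0^t\!\!\int_\Omega p\,p_t^2\,p_{tt}\le C\|p\|_\infty\big(|p|_X^3+N|p|_X\big).
\]
Hence $N\le C\|p\|_X|p|_X$. The same holds for $q$, and both estimates follow.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $T\in(0,\infty]$, with $\Gamma_D\cup\Gamma_a\ne\emptyset$ if $T=\infty$. There are $m>0$ and $C$ such that the following holds for all compatible data with $\cG+\Theta\le m$.
\begin{enumerate}
\item[(i)] System \eqref{sys} has exactly one solution on $(0,T)$ with $\|p\|_\infty<\frac1{2k}$. It satisfies
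\[
\esssup_{t<T}\cE_1(t)\le C\cG^2,\qquad\|p\|_\infty\le C(\cG+\Theta).
\]
\item[(ii)] If $T<\infty$, then $\int_0^T\cE_1\,dt\le C\cG^2$. If $T=\infty$, then $\int_0^\infty E_1\,dt\le C(\cG^2+\cG_\infty^2)$.
\item[(iii)] If $T=\infty$, $\gamma\le2$ and $a,g_D,g_N,h$ vanish, then $E_1(t)\le Ce^{-t/C}E_1(0)$ for almost every $t$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\step{1}{contraction}
By \eqref{compat}, the function
\[
f_0:=2k(p_0p_2+p_1^2)=p_2-c^2\Delta p_0-b\Delta p_1
\]
satisfies $\|f_0\|\le C\cG$. Choose $C_0\ge1$, independent of the data and of $m$, such that $\|e^{-t}f_0\|_\cF\le C_0\cG$. Then
\[
\mathcal B=\{f:\ f(0)=f_0,\ \|f\|_\cF\le C_0m\}
\]
is nonempty and complete. For $f\in\mathcal B$ the data are compatible for the linear problem. Let $(p^f,w^f)$ be its solution, and put $\Lambda f=k\big((p^f)^2\big)_{tt}$. Since $p^f_{tt}(0)=p_2$, we have $(\Lambda f)(0)=f_0$.

Proposition~\ref{prop:lin} gives $\|p^f\|_X\le Cm$. Applied to a difference, for which all other data vanish, it gives $\|p^f-p^g\|_X\le C\|f-g\|_\cF$. By Lemma~\ref{lem:prod},
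\[
\|\Lambda f\|_\cF\le Cm^2,\qquad\|\Lambda f-\Lambda g\|_\cF\le C\|p^f+p^g\|_X\|p^f-p^g\|_X\le Cm\|f-g\|_\cF .
\]
For small $m$, $\Lambda$ is therefore a contraction of $\mathcal B$. Its fixed point $f$ gives a solution $(p,w)$ of \eqref{sys} with $\|p\|_X\le Cm<\frac1{2k}$.

\step{2}{estimates}
By Lemma~\ref{lem:prod} and Proposition~\ref{prop:lin},
\begin{equation}\label{abs}
\|f\|_{H^1(L^2)}\le Cm\big(\cG+\|f\|_{H^1(L^2)}\big),\qquad\|f\|_\cF\le Cm\big(\cG+\Theta+\|f\|_\cF\big).
\end{equation}
For small $m$ this gives $Q\le2\cG$ and $\|f\|_\cF\le\cG+\Theta$. The estimates in (i) and (ii) now follow from Proposition~\ref{prop:lin}.

\step{3}{uniqueness}
Let $(\hat p,\hat w)$ be any solution with $\|\hat p\|_\infty<\frac1{2k}$. Dividing the equation by $1-2k\hat p$ shows that $\hat p_{tt}(0)=p_2$ and that, on bounded intervals,
\[
\hat p_{ttt}=\frac{c^2\Delta\hat p_t+b\Delta\hat p_{tt}+6k\hat p_t\hat p_{tt}}{1-2k\hat p}\in L^2(L^2).
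\]
So $\hat f=k(\hat p^2)_{tt}$ has $\hat f(0)=f_0$, and its $\cF$ norm $n(t)$ on $(0,t)$ is finite and continuous, with $n(0)=0$.

Extend $\hat f|_{(0,t)}$ by $e^{t-s}\hat f(t)$ for $s>t$. The extension has norm at most $C(m+n(t))$, and on $(0,t)$ the corresponding linear solution is $(\hat p,\hat w)$. Proposition~\ref{prop:lin} and Lemma~\ref{lem:prod} give $n(t)\le C(m+n(t))^2$. For small $m$ this excludes the value $n(t)=m$, so $n(t)<m$ for all $t$. Hence $\hat f$ is a fixed point of $\Lambda$ in $\mathcal B$, and $(\hat p,\hat w)=(p,w)$.

\step{4}{exponential decay}
For almost every $t_0$, and for $t_0=0$, the values of the solution at $t_0$ are compatible data on $(t_0,\infty)$. For these data $\cG=E_1(t_0)^{1/2}$, and $\cG_\infty\le C\cG$ because $\gamma\le2$. The first inequality in \eqref{abs} holds on $(t_0,\infty)$ with the same constant. Proposition~\ref{prop:lin}(i) and (iii) therefore give
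\[
\esssup_{t>t_0}E_1(t)+\int_{t_0}^\infty E_1\,dt\le CE_1(t_0).
\]
Thus $R(t)=\int_t^\infty E_1$ satisfies $R\le-CR'$, whence $R(t)\le Ce^{-t/C}E_1(0)$. Averaging the bound $E_1(t)\le CE_1(t_0)$ over $t_0\in(t-1,t)$ gives $E_1(t)\le CR(t-1)$ for $t\ge1$. For $t\le1$, use (i).
\end{proof}

\begin{Remark}[comparison with \cite{KT}]\label{rem:compare}\rm
The solution set $W$ of \cite{KT} is defined by bounds on $\|p\|_\infty$ and on the energies. Parts (i) and (ii) supply these bounds, and our uniqueness class contains $W$. They also give the energy estimate of \cite{KT}, corrected as in Appendix~\ref{app:nec}(a) and without its quadratic term.

Apart from $\|a\|_{L^\infty(L^r)}$, the boundary norms in $\cG$ are dominated by those required to be small in \cite{KT}, since $H^s\subset L^{2/(1-s)}$ and $H^{1+s}\subset H^{1/2}\cap L^\infty$ on a surface. (We read $G[a,g_{D\,t},g_{N\,t}]$ there as $G[a_t,g_{D\,t},g_{N\,t}]$, in accordance with \cite[Corollary 3.7]{KT}.) We need one time derivative fewer of the boundary data and no condition on $\partial_\nu p_2$. We also drop the additional geometric condition for $\Gamma_D\neq\emptyset$ and the restriction that $\Gamma_a$ or $\Gamma_D$ be empty.

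In \cite{KT}, smallness is imposed on the combined load $h+\kappa\bar p_{tt}$ rather than on $h$. Here $\bar p$ is the acoustic response to the boundary data, with a rigid plate and zero initial values. Its coefficient $\alpha$ is not specified in their theorem, and we take $\alpha=1$. This variant is also covered. Write the linear solution as $(\bar p,0)+(p-\bar p,w)$ and apply Proposition~\ref{prop:lin} to each summand, joining $\Gpl$ to $\Gamma_N$ for the first. Adding the estimates, including \eqref{drift}, gives the proposition with $h+\kappa\bar p_{tt}$ in place of $h$ in $\cG$. The proof of the theorem is then unchanged.
\end{Remark}

\section{Outlook}\label{sec:out}
Two cases excluded above invite further study. For $\gamma>2$ one may ask which algebraic decay rates hold for smoother data. For a closed cavity, $\Gamma_D=\Gamma_a=\emptyset$, one may ask whether global existence is restored by a condition on the initial mean of $p_t$.

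\appendix
\section{Proof of Lemma~\ref{lem:st}}\label{app:st}

We follow \cite{St}. Let $N=\|\psi+\varphi\|+\|g\|_{L^r}$ and $\ell_0=\|\varphi\|_{L^\infty(\Gamma_D)}$. For $\ell\ge\ell_0$, let $s(\ell)$ be the volume of $\{\varphi>\ell\}$ in $\Omega$ plus its area in $\partial\Omega$. Testing with $\phi=(\varphi-\ell)_+\in H^1_D$ gives
\[
\|\phi\|_{H^1}^2\le(\psi+\varphi,\phi)+(g,\phi)_{\partial\Omega}\le CN\|\phi\|_{H^1}\,s(\ell)^\vartheta,\qquad\vartheta=\min\{\tfrac13,\tfrac34-\tfrac1r\}>\tfrac14 .
\]
If $N=0$, then $\varphi\le\ell_0$. Otherwise, the embeddings into $L^4(\Omega)$ and $L^4(\partial\Omega)$ give
\[
(\ell'-\ell)^4s(\ell')\le CN^4s(\ell)^{4\vartheta}\qquad(\ell'>\ell).
\]
For $\ell_i=\ell_0+LN(1-2^{-i})$ this reads $s(\ell_{i+1})\le CL^{-4}16^is(\ell_i)^{4\vartheta}$. If $L$ is a large enough constant, induction yields $s(\ell_i)\le(|\Omega|+|\partial\Omega|)\,16^{-i/(4\vartheta-1)}\to0$. Hence $\varphi\le\ell_0+LN$. The same argument applies to $-\varphi$.\qed

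\section{Why the Statement Has to Be Corrected}\label{app:nec}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}. Data that are not mentioned are zero, and $\varepsilon>0$ is arbitrarily small.

\medskip\noindent\textbf{(a) The energy estimate.}
The term $\int_0^tJ_1$ in $\cE_1$ is nondecreasing. So decay, and integrability over $(0,\infty)$, can only be asserted for $E_1$. The estimate printed in \cite{KT} also has no boundary data on its right side. For zero initial data and $h=0$ it reads $y'+y\le Cy^2$, with $y=\int_0^t\cE_1$. This forces $p=0$, which is impossible if $g_N\ne0$. The two boundary terms in $\cG_\infty$ are needed as well, since $\|g_{D\,t}\|_{H^{1/2}}^2\le E_1$ and, by \eqref{flux}, $j^2\le CE_1$.

\medskip\noindent\textbf{(b) The absorbing datum.}
In \cite{KT}, $a(t)$ is only required to lie in $L^2(\Gamma_a)$. Let $\Gamma_a$ be flat near the origin. Let $a_*(y)=(|y|\log\frac1{|y|})^{-1}$ on a small disc about the origin, and $a_*=0$ elsewhere. Then $a_*\in L^2$, but the potential
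\[
\varphi(x)=\frac1{2\pi}\int\frac{a_*(y)}{|x-y|}\,dS(y),
\]
which has normal derivative $a_*$ near the disc, is unbounded at the origin. Cut $\varphi$ off outside a neighborhood of the disc, and take $a=\varepsilon\zeta(t)a_*$ with $0\ne\zeta\in C_c^\infty(0,T)$. For any solution, Lemma~\ref{lem:st} shows that $p(t)-\varepsilon\zeta(t)\varphi/c$ is bounded. So $p$ is unbounded, and $W$ contains no solution.

The $L^r$ norm of $a$ serves in our proof only to bound $\|P(0,a,0)\|_\infty$. It can be replaced by this quantity together with $\|a\|_{L^\infty(L^2)}$. By Lemma~\ref{lem:st} again, boundedness of $P(0,a,0)$ is necessary.

\medskip\noindent\textbf{(c) The mean pressure.}
Let $\Gamma_D=\emptyset$. The initial value $p_0=1/k$ has $\cG=0$, but it violates the bound $|p|<\frac1{2k}$ required in $W$. Now let $T=\infty$ and $\Gamma_a\ne\emptyset$. A solution in the global set $W$ has $\|p\|_X<\infty$, so \eqref{drift} applies to it and $\Phi$ must be bounded. This does not follow from smallness of the other norms: for $a=\varepsilon t^2/(1+t^3)$ we have $\cG+\cG_\infty\le C\varepsilon$, while $\Phi(t)\to\infty$.

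\medskip\noindent\textbf{(d) The closed cavity.}
Let $\Gamma_D=\Gamma_a=\emptyset$, $\Gpl\neq\emptyset$ and $\gamma\le2$. Take $p_1=\varepsilon$ and $h=-2\kappa k\varepsilon^2e^{-t}$. Then $p_2=2k\varepsilon^2$ and $w_2=0$, so all compatibility conditions of \cite{KT} hold. A solution in the global set $W$ is bounded and has $E_1(t_n)\to0$ along some sequence $t_n\to\infty$. Integrate the Westervelt equation over $(0,t_n)\times\Omega$, using $\int_\Omega\Delta p=-\rho\int_{\Gpl}w$. Also test the plate equation with $A^{-2}1$ and integrate over $(0,t_n)$. The two results contradict each other:
\[
\rho c^2\int_0^{t_n}\!\!\int_{\Gpl}w\to\varepsilon|\Omega|>0,\qquad
\delta\int_0^{t_n}\!\!\int_{\Gpl}w\to-\kappa(\varepsilon+2k\varepsilon^2)\|A^{-1}1\|^2<0 .
\]

\medskip\noindent\textbf{(e) Overdamping.}
Let $\gamma>2$, let $\Gamma_D$ and $\Gpl$ be nonempty, and let $\Gamma_a=\emptyset$. Choose a small $w_0\in\dom(A^{\max\{2,\gamma/2\}})\setminus\dom(A^\gamma)$, and put
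\[
w_1=-Bw_0,\qquad p_1=P(0,0,w_1),\qquad p_0=P(-2kp_1^2/c^2,0,w_0).
\]
These data are small and compatible, with $p_2=0$ and $w_2=0$. Suppose that $E_1(t)\le Ce^{-2\omega t}$ for some $\omega>0$. Let $\Pi$ be the spectral projection of $B$ for $[0,\omega/2]$; since $\gamma>2$, it omits only finitely many modes. By \eqref{plate},
\[
\Pi w_0=-\frac1\beta A^{-\gamma}\int_0^\infty e^{tB}\Pi S_t\,dt,
\]
and the integral converges in $L^2(\Gpl)$. Hence $w_0\in\dom(A^\gamma)$, a contradiction.

\end{document}
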